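\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FD}{\mathcal{FD}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Var}{Var}

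\begin{document}

\title{Fractal distributions are generated by infinite convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K\"aenm\"aki, Sahlsten and Shmerkin that every fractal distribution is generated by a uniformly scaling measure. The measure is a random infinite convolution. The proof rests on differentiation of measures and the law of large numbers, and uses neither CP chains nor the ergodic decomposition. We also recover, without CP chains, their results that fractal distributions form a closed set, that this set is a Poulsen simplex, and that all of them are tangent distributions of a Baire generic measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

The tangent measures of Preiss \cite{Preiss} record what can be seen by magnifying a measure around a point. Tangent distributions also record how often each picture is seen. A measure for which these statistics converge to the same limit at almost every point is called \emph{uniformly scaling}, a notion due to Gavish \cite{Gavish}, and is said to \emph{generate} the limit.

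M\"orters and Preiss \cite{MP} discovered that, under density assumptions, typical tangent distributions have a spatial invariance, the Palm property. Hochman \cite{Hochman} found the counterpart for arbitrary Radon measures: typical tangent distributions are scale-invariant and quasi-Palm. He called such distributions \emph{fractal distributions} and set up a correspondence between them and the CP chains of Furstenberg \cite{Furstenberg}, in which one magnifies along a fixed grid.

An ergodic fractal distribution is generated by almost all of its own measures. This fails for a non-ergodic one, whose typical measures generate only its ergodic components \cite[Theorem 1.6]{Hochman}. Hochman gave examples of measures generating non-ergodic distributions, and K\"aenm\"aki, Sahlsten and Shmerkin \cite{KSS} proved that every fractal distribution is generated by some measure; see also the exposition \cite{Kaenmaki}. Their proof, the only one we know of, first passes to CP distributions with Lebesgue intensity. It shows that this class is closed and, by an entropy argument, stable under ergodic decomposition. One splicing construction then shows that the ergodic CP distributions are dense, and a second shows that limits of generated distributions are generated. Finally, the result is transferred back to the scenery flow.

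\subsection{Summary of main results}

Our main purpose is to prove this theorem, \cite[Theorem 1.3]{KSS}, directly from the definitions.

\begin{theorem}\label{thm:main}
Each fractal distribution, ergodic or not, is generated by a uniformly scaling measure.
\end{theorem}

There are two steps. First, the Radon--Nikodym derivative supplied by the quasi-Palm property gives a random measure which generates the distribution \emph{on average}. Second, we take independent copies of this random measure, round the $n$th copy to a net of mesh about $e^{-n}$, and convolve suitably scaled versions of the results. The scenery of the convolution follows the $n$th copy for $n$ units of time, so the law of large numbers turns convergence on average into almost sure convergence. The rounding leaves gaps between the pieces of the construction, and so neighbouring pieces never enter the frame.

Generation on average also leads to the other three theorems of \cite{KSS}. None of them is used in the proof of Theorem \ref{thm:main}.

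\begin{theorem}\label{thm:closed}
A weak limit of fractal distributions is a fractal distribution.
\end{theorem}

A metrizable compact convex set is a \emph{Choquet simplex} if each of its points is the barycenter of exactly one probability measure on the extremal points. It is a \emph{Poulsen simplex} if, in addition, it has more than one point and the extremal points are dense.

\begin{theorem}\label{thm:poulsen}
The fractal distributions form a Poulsen simplex.
\end{theorem}

\begin{theorem}\label{thm:baire}
At almost every point, the tangent distributions of a Baire generic Radon measure are exactly the fractal distributions.
\end{theorem}

The only result we quote from the theory of fractal distributions is Hochman's theorem on tangent distributions. It is one of the two inclusions in Theorem \ref{thm:baire} and is used nowhere else.

Several ideas are borrowed. Using different measures on consecutive ranges of scales is the discretization of \cite[Section 8]{Hochman} and the splicing of \cite{KSS}. Our convolution is a separated variant with independent random inputs. Independent inputs already appear in \cite[Section 4]{KSS}, in the proof of the Poulsen property. That a density does not affect typical sceneries is \cite[Proposition 3.8]{Hochman}, and we repeat its short proof. What we add is the reduction to generation on average (Proposition \ref{prop:average}, with its converse, Proposition \ref{prop:converse}) and a rounding estimate that is uniform over all measures (Lemma \ref{lem:stable}). Together they replace the CP theory. Further credits are given where they apply.

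Section \ref{sec:background} contains the definitions and standard tools. Theorem \ref{thm:main} is proved in Section \ref{sec:USM}, and Theorems \ref{thm:closed}--\ref{thm:baire} in Sections \ref{sec:closed}--\ref{sec:baire}.

\section{Scenery flow and fractal distributions}\label{sec:background}

\begin{notation*}
Fix any norm on $\R^d$. Let $B(x,r)$ be the closed ball, and put $B_r=B(0,r)$. Let $\MM$ be the Polish space of Radon measures on $\R^d$, with convergence tested on compactly supported continuous functions. Let $\PP(X)$ be the space of Borel probability measures on a metric space $X$, with convergence tested on bounded continuous functions. We write $\mu(g)=\int g\dd\mu$, and $\mu\sim\nu$ if $\mu$ and $\nu$ have the same null sets. Probability measures on spaces of measures are called \emph{distributions}.
\end{notation*}

\subsection{Sceneries}

Put $T_x\mu(A)=\mu(A+x)$ and $S_t\mu(A)=\mu(e^{-t}A)$. If $\mu(B_1)>0$, let $\mu^*=\mu/\mu(B_1)$ and $\mu^\square=\mu^*|_{B_1}$. On an operator these superscripts mean that the output is normalized, as in $S_t^*\mu=(S_t\mu)^*$. On a distribution they denote the push-forward. The maps $S_t^*$, $t\in\R$, form a group of bijections of
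\[
\MM^*=\{\mu\in\MM : 0\in\spt\mu,\ \mu(B_1)=1\}.
\]

\begin{definition}[Tangent and generated distributions]
For $\mu\in\MM$ and $x\in\spt\mu$, let
\[
\mu_{x,t}=S_t^\square T_x\mu\in\PP(B_1),\qquad
\la\mu\ra_{x,T}=\frac1T\int_0^T\delta_{\mu_{x,t}}\dd t\in\PP(\PP(B_1)).
\]
The accumulation points of $\la\mu\ra_{x,T}$ as $T\to\infty$ are the \emph{tangent distributions} of $\mu$ at $x$. They form a closed set $\TD(\mu,x)$. If $\la\mu\ra_{x,T}\to Q$ for $\mu$ almost every $x$, then $\mu$ is a \emph{uniformly scaling measure} and \emph{generates} $Q$.
\end{definition}

The next term is adapted from the theory of CP chains.

\begin{definition}[Adapted pairs]
An \emph{adapted pair} $(\eta,x)$ consists of a random probability measure $\eta$ on $\R^d$ and a random point $x$ whose conditional law given $\eta$ is $\eta$.
\end{definition}

For an adapted pair, $x\in\spt\eta$ almost surely, so the averaged distribution $\E\la\eta\ra_{x,T}$ is defined. If $\eta$ is the conditional law of $x$ given any $\sigma$-algebra, then $(\eta,x)$ is adapted.

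\subsection{Fractal distributions}

For $P\in\PP(\MM^*)$ and an open set $U\subset\R^d$, define a measure on $\MM^*$ by
\[
P_U(\cA)=\int\nu(\{z\in U : T_z^*\nu\in\cA\})\dd P(\nu).
\]

\begin{definition}[Fractal distributions]\label{def:FD}
A distribution $P\in\PP(\MM^*)$ is \emph{scale-invariant} if $S_t^*P=P$ for all $t$. It is \emph{quasi-Palm} if $P\sim P_U$ for every bounded open $U\ni0$. A \emph{fractal distribution} (FD) is a distribution with both properties. We write $\FD$ for the set of FDs, and $\FD^\square=\{P^\square:P\in\FD\}$ for the set of their \emph{restricted versions}.
\end{definition}

\begin{remark}
This is Hochman's definition. In \cite{KSS} the quasi-Palm property is stated as $P\sim P_{\R^d}$, which is equivalent. It follows from Definition \ref{def:FD} by exhausting $\R^d$ with balls. Conversely, suppose that $P\sim P_{\R^d}$. Then $P_U\ll P$. If $P_U(\cA)=0$, then $P$ almost every $\nu$ has the property that $T_z^*\nu\notin\cA$ for $\nu$ almost all $z\in U$. Since $P_{\R^d}\ll P$, for $P$ almost every $\nu$ and $\nu$ almost every $y$ the same holds with $y+U$ in place of $U$. Countably many of these sets $y+U$ cover $\nu$ almost all of $\R^d$. Hence $P_{\R^d}(\cA)=0$, and so $P(\cA)=0$.
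\end{remark}

\subsection{Standard tools}

For a compact metric space $X$, the compact space $\PP(X)$ is metrized by
\[
\rho(\alpha,\beta)=\sup\{|\alpha(g)-\beta(g)| : g\colon X\to[-1,1]\text{ is $1$-Lipschitz}\}\le2.
\]
We use this metric on $\PP(B_1)$ and on $\PP(\PP(B_1))$. By definition,
\begin{equation}\label{eq:convex}
\rho(\la\eta\ra_{x,T},\la\zeta\ra_{y,T})\le\frac1T\int_0^T\rho(\eta_{x,t},\zeta_{y,t})\dd t.
\end{equation}

The \emph{Besicovitch differentiation theorem}, valid for every norm \cite[2.8.9, 2.8.18 and 2.9.9]{Federer}, says that if $\nu\in\MM$ and $w\in L^1(\nu)$, then
\begin{equation}\label{eq:lebesgue}
\lim_{r\to0}\frac1{\nu(B(x,r))}\int_{B(x,r)}|w-w(x)|\dd\nu=0
\end{equation}
for $\nu$ almost every $x$. \emph{Kolmogorov's strong law} says that if $W_n$ are independent, $0<L_n\uparrow\infty$ and $\sum_n\Var(W_n)/L_n^2<\infty$, then $L_N^{-1}\sum_{n\le N}(W_n-\E W_n)\to0$ almost surely. We also need a familiar covering bound.

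\begin{lemma}\label{lem:cover}
If $\eta\in\MM$, $y\in\R^d$ and $0<r\le R$, then
\[
\int_{B(y,R)}\frac{\mathrm{d}\eta(x)}{\eta(B(x,r))}\le(5R/r)^d.
\]
\end{lemma}

\begin{proof}
By comparing volumes, a maximal $r/2$-separated subset of $B(y,R)$ has at most $(5R/r)^d$ points. The balls of radius $r/2$ around them cover $B(y,R)$. Each such ball $D$ contributes at most $1$ to the integral, because $D\subset B(x,r)$ for all $x\in D$.
\end{proof}

\section{Every FD is generated by a convolution}\label{sec:USM}

The precise form of Theorem \ref{thm:main} is the following.

\begin{theorem}\label{thm:main2}
For every $P\in\FD$ there is a compactly supported probability measure $\mu$ such that $\TD(\mu,x)=\{P^\square\}$ for $\mu$ almost every $x$. One can take $\mu$ to be an infinite convolution of finitely supported measures.
\end{theorem}

\subsection{Generation on average}

Only the case $Q=P$ of the next proposition is needed for Theorem \ref{thm:main2}. The general case will be used in Section \ref{sec:poulsen}.

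\begin{proposition}\label{prop:average}
Let $P\in\FD$ and let $Q\ll P$ be a scale-invariant distribution. There is an adapted pair $(\eta,x)$ with $\eta\in\PP(B_1)$ such that $\E\la\eta\ra_{x,T}\to Q^\square$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Let $U$ be the open unit ball. The measure $P_U$ is finite and $Q\ll P\ll P_U$, so there is a density $H=\mathrm{d}Q/\mathrm{d}P_U$. Put $w_\nu(x)=H(T_x^*\nu)$ for $x\in U\cap\spt\nu$, and $w_\nu(x)=0$ otherwise. For every Borel function $F\ge0$,
\[
\iint F(T_x^*\nu)\,w_\nu(x)\dd\nu(x)\dd P(\nu)=\int FH\dd P_U=\int F\dd Q.
\]
Thus $w_\nu(x)\dd\nu(x)\dd P(\nu)$ is a probability measure, and if $(\nu,x)$ is drawn from it, then $T_x^*\nu$ has law $Q$. By scale invariance, $\nu_{x,t}$ has law $Q^\square$ for every $t$. Hence
\begin{equation}\label{eq:exact}
\E\la\nu\ra_{x,T}=Q^\square\quad\text{for all }T>0.
\end{equation}

Almost surely $0<\nu(w_\nu)<\infty$, and the conditional law of $x$ given $\nu$ is $\eta=w_\nu\nu/\nu(w_\nu)\in\PP(B_1)$. So $(\eta,x)$ is adapted. Also almost surely, $w_\nu(x)>0$ and \eqref{eq:lebesgue} holds at $x$ for $w=w_\nu$. The functions $g_t(z)=w_\nu(x+e^{-t}z)/w_\nu(x)$ then satisfy
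\[
\eta_{x,t}=\frac{g_t\,\nu_{x,t}}{\nu_{x,t}(g_t)}\qquad\text{and}\qquad\lim_{t\to\infty}\nu_{x,t}(|g_t-1|)=0.
\]
Therefore $\rho(\eta_{x,t},\nu_{x,t})\to0$ almost surely. The claim follows from \eqref{eq:convex}, \eqref{eq:exact} and bounded convergence.
\end{proof}

\subsection{The convolution}\label{subsec:conv}

For $\ell\ge1$, fix a maximal subset of $B_1$ whose points are more than $6e^{-\ell}$ apart. For $u\in B_1$, let $[u]_\ell$ be the nearest point of this finite set, with ties broken by a fixed ordering. Then $\|u-[u]_\ell\|\le6e^{-\ell}$.

Given \emph{block lengths} $\ell_1,\ell_2,\ldots\ge1$, define maps $Y_n\colon B_1^\N\to B_2$ by
\[
Y_n(u)=[u_n]_{\ell_n}+e^{-\ell_n}[u_{n+1}]_{\ell_{n+1}}+e^{-\ell_n-\ell_{n+1}}[u_{n+2}]_{\ell_{n+2}}+\cdots.
\]
The values lie in $B_2$ because $\sum_{j\ge0}e^{-j}<2$. Consequently
\begin{equation}\label{eq:rec}
Y_n(u)=[u_n]_{\ell_n}+e^{-\ell_n}Y_{n+1}(u)\qquad\text{and}\qquad\|Y_n(u)-u_n\|\le8e^{-\ell_n}.
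\end{equation}
Let $(\eta_n,x_n)$, $n\ge1$, be independent copies of an adapted pair $(\eta,x)$ with $\eta\in\PP(B_1)$. Define the push-forward measures and points
\[
\mu_n=Y_n(\eta_1\times\eta_2\times\cdots),\qquad y_n=Y_n(x_1,x_2,\ldots).
\]
Each realization of $\mu_n$ is an infinite convolution of finitely supported measures. Moreover, $\mu_n$ is the conditional law of $y_n$ given $(\eta_k)_{k\ge1}$, so $(\mu_n,y_n)$ is adapted.

The next lemma describes the scenery of $\mu_1$ block by block. Write
\[
\eps(T)=\frac{8d+1+2\log(32T)}{T}.
\]

\begin{lemma}\label{lem:blocks}
The following hold for every $n$.
\begin{enumerate}
\item Almost surely, $(\mu_n)_{y_n,\ell_n+t}=(\mu_{n+1})_{y_{n+1},t}$ for all $t\ge0$.
\item With probability at least $1-5^de^{-d\ell_n}$, we have $\rho(\la\mu_n\ra_{y_n,\ell_n},\la\eta_n\ra_{x_n,\ell_n})\le\eps(\ell_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main2} (assuming Lemma \ref{lem:blocks})]
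Take $(\eta,x)$ from Proposition \ref{prop:average} with $Q=P$. Let $\ell_n=n$ and $L_N=1+\dots+N$. By Lemma \ref{lem:blocks}(1), almost surely
\begin{equation}\label{eq:sum}
\la\mu_1\ra_{y_1,L_N}=\frac1{L_N}\sum_{n=1}^Nn\,\la\mu_n\ra_{y_n,n}.
\end{equation}
By Lemma \ref{lem:blocks}(2) and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:close}
\rho(\la\mu_n\ra_{y_n,n},\la\eta_n\ra_{x_n,n})\to0.
\end{equation}
Fix $f\in C(\PP(B_1))$. The variables $Z_n=\int f\dd\la\eta_n\ra_{x_n,n}$ are independent and uniformly bounded, and $\E Z_n\to\int f\dd P^\square$. Since $\sum_nn^2/L_n^2<\infty$, the strong law gives
\[
\frac1{L_N}\sum_{n=1}^NnZ_n\to\int f\dd P^\square\quad\text{almost surely}.
\]
Letting $f$ range over a countable dense set, and using \eqref{eq:sum} and \eqref{eq:close}, we get $\la\mu_1\ra_{y_1,L_N}\to P^\square$ almost surely. As $L_{N+1}/L_N\to1$, it follows that $\la\mu_1\ra_{y_1,T}\to P^\square$ almost surely as $T\to\infty$. Since $(\mu_1,y_1)$ is adapted, this says that almost every realization of $\mu_1$ generates $P^\square$.
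\end{proof}

\subsection{Proof of Lemma \ref{lem:blocks}}

Moving mass by a small distance can change a view substantially only if much of the mass lies near the edge of the frame. A telescoping integral shows that this happens at few scales.

\begin{lemma}\label{lem:stable}
Let $T\ge1$. Let $X,Y$ be random points of $\R^d$ with laws $\eta,\zeta$, and let $x\in\spt\eta$ and $y\in\spt\zeta$ be fixed points. Suppose that
\[
\|X-Y\|\le8e^{-T},\qquad\|x-y\|\le8e^{-T},\qquad\eta(B(x,e^{-T}))\ge e^{-2dT}.
\]
Then $\rho(\la\eta\ra_{x,T},\la\zeta\ra_{y,T})\le\eps(T)$.
\end{lemma}

\begin{proof}
Put $h=1/T$ and $T'=T-\log(32T)$. We may assume that $T'>0$, since otherwise $\eps(T)\ge2$. The function $m(t)=-\log\eta(B(x,e^{-t}))$ is nonnegative and nondecreasing on $\R$, and $m(T)\le2dT$. Write $\Delta(t)=m(t+h)-m(t-h)$.

Fix $t\in[0,T']$, and let $X'=e^t(X-x)$ and $Y'=e^t(Y-y)$. Then $\|X'-Y'\|\le16e^{t-T}\le h/2$. The measure $\eta_{x,t}$ is the law of $X'$ given $A=\{\|X'\|\le1\}$, and $\zeta_{y,t}$ is the law of $Y'$ given $A'=\{\|Y'\|\le1\}$. Since $e^{-h}\le1-h/2$ and $1+h/2\le e^h$, both $A$ and $A'$ lie between the events
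\[
E_-=\{\|X'\|\le e^{-h}\}\qquad\text{and}\qquad E_+=\{\|X'\|\le e^h\}.
\]
So both $\Prob(\,\cdot\mid A)$ and $\Prob(\,\cdot\mid A')$ dominate the measure $\Prob|_{E_-}/\Prob(E_+)$, whose mass is $e^{-\Delta(t)}\ge1-\Delta(t)$. Let $g\colon B_1\to[-1,1]$ be $1$-Lipschitz. On this common part $|g(X')-g(Y')|\le h/2$, and each of the two remainders has mass at most $\Delta(t)$. Hence
\[
\rho(\eta_{x,t},\zeta_{y,t})\le h/2+2\Delta(t).
\]
Since $T'+h\le T$,
\[
\int_0^{T'}\Delta(t)\dd t=\int_{T'-h}^{T'+h}m(t)\dd t-\int_{-h}^hm(t)\dd t\le2h\,m(T)\le4d.
\]
Using $\rho\le2$ on $[T',T]$, we obtain $\int_0^T\rho(\eta_{x,t},\zeta_{y,t})\dd t\le\frac12+8d+2\log(32T)$. Now apply \eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Almost surely $x_k\in\spt\eta_k$ and $y_k\in\spt\mu_k$ for all $k$. We work on this event.

(1) The point $Y_{n+1}(u)$ does not depend on $u_n$. So by \eqref{eq:rec}, $\mu_n$ is a convex combination of the images of $\mu_{n+1}$ under the maps $z\mapsto a+e^{-\ell_n}z$, where $a$ ranges over the values of $[\,\cdot\,]_{\ell_n}$. These images lie in the balls $B(a,2e^{-\ell_n})$, which are more than $2e^{-\ell_n}$ apart. The map with $a=[x_n]_{\ell_n}$ sends $y_{n+1}$ to $y_n$. Hence on $B(y_n,e^{-\ell_n})$ the measure $\mu_n$ is a positive multiple of this one image, which proves the claim.

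(2) By adaptedness and Lemma \ref{lem:cover}, the expectation of $1/\eta_n(B(x_n,e^{-\ell_n}))$ is at most $5^de^{d\ell_n}$. By Markov's inequality, $\eta_n(B(x_n,e^{-\ell_n}))\ge e^{-2d\ell_n}$ with probability at least $1-5^de^{-d\ell_n}$. Fix such a realization. By \eqref{eq:rec}, Lemma \ref{lem:stable} applies with $T=\ell_n$ to the points $x_n,y_n$ and the variables $X(u)=u_n$, $Y(u)=Y_n(u)$ on the probability space $(B_1^\N,\eta_1\times\eta_2\times\cdots)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Limits of fractal distributions}\label{sec:closed}

We prove Theorem \ref{thm:closed} for both versions of fractal distributions.

\begin{theorem}\label{thm:closed2}
The sets $\FD^\square\subset\PP(\PP(B_1))$ and $\FD\subset\PP(\MM)$ are compact.
\end{theorem}

We use two forms of the continuous mapping theorem \cite[Theorems 5.1 and 5.5]{Billingsley}. The first says that weak convergence is preserved by a Borel map which is continuous almost everywhere for the limit. The second, after multiplying the measures by a cutoff function and normalizing, gives the following.
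\begin{itemize}
\item[(W)] Let $\nu_n\to\nu$ in $\MM$. Let $g_n,g$ be uniformly bounded Borel functions vanishing outside a common compact set. If $g_n(z_n)\to g(z)$ whenever $z_n\to z\in\spt\nu$, then $\nu_n(g_n)\to\nu(g)$.
\end{itemize}
Note that $*$ and $\square$ are continuous at every $\nu$ with $\nu(\partial B_1)=0<\nu(B_1)$. The next lemma is a topological version of \cite[Lemma 3.1]{Hochman}.

\begin{lemma}\label{lem:versions}
If $P$ is scale-invariant and $r>0$, then $\nu(\partial B_r)=0$ for $P$ almost every $\nu$. On scale-invariant distributions, $P\mapsto P^\square$ is an affine homeomorphism onto its image.
\end{lemma}

\begin{proof}
The number $P(\{\nu:\nu(\partial B_r)>0\})$ does not depend on $r$. Its integral over $r$ vanishes, since each $\nu$ charges only countably many of these spheres. This gives the first claim, and hence the continuity of $P\mapsto P^\square$.

For $t>0$, the map $S_t^*\colon\PP(B_1)\to\MM$ is defined and continuous $P^\square$ almost everywhere. Since $S_t^*(\nu^\square)=(S_t^*\nu)|_{B_{e^t}}$, it sends $P^\square$ to the law of $\nu|_{B_{e^t}}$ under $P$. So this law is determined by $P^\square$ and depends continuously on it. The same is then true of $P$. Indeed, $\MM$ is metrized by $\sum_k2^{-k}\min\{1,|\mu(g_k)-\nu(g_k)|\}$ for suitable compactly supported $g_k$, and in this metric $\nu|_{B_{e^t}}\to\nu$ uniformly in $\nu$.
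\end{proof}

The theorem reduces to the following converse of Proposition \ref{prop:average}.

\begin{proposition}\label{prop:converse}
Let $(\eta_n,x_n)$ be any adapted pairs and let $\tau_n\to\infty$. If $\E\la\eta_n\ra_{x_n,\tau_n}$ converges, then its limit lies in $\FD^\square$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:closed2} (assuming Proposition \ref{prop:converse})]
Suppose that $P_n\in\FD$ and that $P_n^\square$ converges. By Proposition \ref{prop:average}, there are adapted pairs and times $\tau_n\ge n$ with $\rho(\E\la\eta_n\ra_{x_n,\tau_n},P_n^\square)<1/n$. So the limit lies in $\FD^\square$. Thus $\FD^\square$ is compact, and by Lemma \ref{lem:versions} so is $\FD$.
\end{proof}

Equivalence of measures does not pass to weak limits, so we derive the quasi-Palm property from an exact identity which does. It is a normalized form of Mecke's identity for Palm measures \cite{Mecke}. The use of such identities for tangent distributions goes back to M\"orters and Preiss \cite{MP}.

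\begin{proof}[Proof of Proposition \ref{prop:converse}]
Let $Q_n$ be the law of $S_t^*T_{x_n}\eta_n$, where $t$ is uniform on $[0,\tau_n]$ and independent of the pair. Then $Q_n^\square=\E\la\eta_n\ra_{x_n,\tau_n}$.

\emph{Tightness.} For a probability measure $\theta$ and $0<r\le R$, Fubini's theorem and Lemma \ref{lem:cover} give
\[
\int\frac{\theta(B(x,R))}{\theta(B(x,r))}\dd\theta(x)=\int\!\!\int_{B(y,R)}\frac{\mathrm{d}\theta(x)}{\theta(B(x,r))}\dd\theta(y)\le(5R/r)^d.
\]
Taking $\theta=S_t\eta_n$ and averaging, we get $\int\nu(B_R)/\nu(B_r)\dd Q_n(\nu)\le(5R/r)^d$. The sets $\{\nu:\nu(B_k)\le c_k\text{ for all }k\in\N\}$ are relatively compact in $\MM$, so the case $r=1$ shows that $(Q_n)$ is tight. By Prokhorov's theorem we may assume that $Q_n\to Q$ in $\PP(\MM)$. The function $1/\nu(B_r)$ is lower semicontinuous in $\nu$, so the case $R=1$ shows that it is $Q$-integrable. Hence $0\in\spt\nu$ for $Q$ almost every $\nu$.

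\emph{Scale invariance.} Fix $a>0$ and let $\phi(z)=\max\{a-\|z\|,0\}$. Put $\nu^\phi=\nu/\nu(\phi)$, or $\nu^\phi=0$ if $\nu(\phi)=0$. This normalization is continuous at every $\nu$ with $0\in\spt\nu$. For $s>0$ and bounded continuous $F\colon\MM\to\R$, shifting the time interval gives
\[
\Bigl|\int\bigl[F((S_s\nu)^\phi)-F(\nu^\phi)\bigr]\dd Q_n(\nu)\Bigr|\le\frac{2s\|F\|_\infty}{\tau_n}\to0.
\]
So $(S_s\nu)^\phi$ and $\nu^\phi$ have the same law under $Q$. Applying $*$, we see that $Q^*$ is scale-invariant. By Lemma \ref{lem:versions}, the maps $*$ and $\square$ are then continuous $Q$ almost everywhere. Hence $Q^*=\lim Q_n^*=Q$ and $Q^\square=\lim Q_n^\square$.

\emph{The quasi-Palm property.} With $\phi$ and $F$ as above and $\nu(\phi)>0$, let
\[
k(\nu,z)=\frac{\phi(z)}{\nu(\phi)+(T_z\nu)(\phi)},\qquad
I(\nu)=\int\bigl[F(\nu^\phi)-F((T_z\nu)^\phi)\bigr]k(\nu,z)\dd\nu(z).
\]
Then $|I|\le2\|F\|_\infty$ and $I(c\nu)=I(\nu)$ for $c>0$. By (W), $I$ is continuous on the open set $\{\nu:\nu(\phi)>0\}$. For any probability measure $\theta$,
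\[
\int I(T_x\theta)\dd\theta(x)=\iint\frac{F((T_x\theta)^\phi)-F((T_y\theta)^\phi)}{(T_x\theta)(\phi)+(T_y\theta)(\phi)}\,\phi(y-x)\dd\theta(y)\dd\theta(x)=0,
\]
because the integral converges absolutely and the integrand is antisymmetric in $x$ and $y$. Taking $\theta=S_t\eta_n$ and averaging gives $\int I\dd Q_n=0$, and so $\int I\dd Q=0$.

Since $F$ is arbitrary, the finite measure $k(\nu,z)\dd\nu(z)\dd Q(\nu)$ has the same image under $(\nu,z)\mapsto\nu^\phi$ as under $(\nu,z)\mapsto(T_z\nu)^\phi$. Applying $*$, it has the same image under $(\nu,z)\mapsto\nu$ as under $(\nu,z)\mapsto T_z^*\nu$. Now $k(\nu,z)>0$ exactly when $z$ lies in $U=\{z:\|z\|<a\}$. So the first image is equivalent to $Q$ and the second to $Q_U$. Every bounded open neighbourhood of $0$ lies between two such balls $U$, and therefore $Q$ is quasi-Palm.
\end{proof}

\section{The simplex of fractal distributions}\label{sec:poulsen}

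By Lemma \ref{lem:versions}, the convex sets $\FD$ and $\FD^\square$ are affinely homeomorphic. Theorem \ref{thm:poulsen} can thus be stated for either.

\begin{theorem}
The set $\FD^\square$ is a Choquet simplex with more than one point, and its extremal points are dense.
\end{theorem}

As in \cite{KSS}, the dense family comes from random self-similar measures. Here they are the convolutions of Section \ref{subsec:conv} with constant block length. Describing the scenery of a separated random self-similar measure by a suspension of a Bernoulli shift is standard; see for example \cite[Section 3]{ABS}.

\begin{proof}
The set $\FD$ is compact by Theorem \ref{thm:closed2}. It contains the point masses at $\delta_0$ and at normalized Lebesgue measure. Let $\mathcal C$ be the cone of nonnegative multiples of FDs. By Choquet's uniqueness theorem \cite[Section 10]{Phelps}, $\FD$ is a Choquet simplex if $\mathcal C$ is a lattice in the order that it induces.

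Propositions \ref{prop:average} and \ref{prop:converse}, with Lemma \ref{lem:versions}, show that every $S^*$-invariant measure dominated by an element of $\mathcal C$ belongs to $\mathcal C$. So the induced order is the usual order of measures. The minimum and maximum of two elements of $\mathcal C$ are invariant under the bijections $S_t^*$ and are dominated by the sum. Hence they belong to $\mathcal C$, which is thus a lattice.

For density, fix $P\in\FD$ and take $(\eta,x)$ from Proposition \ref{prop:average} with $Q=P$. Carry out the construction of Section \ref{subsec:conv} with $\ell_n=\ell$ for all $n$, and put $Q_\ell=\E\la\mu_1\ra_{y_1,\ell}$. By Lemma \ref{lem:blocks}(2),
\[
\rho(Q_\ell,\E\la\eta\ra_{x,\ell})\le\eps(\ell)+2\cdot5^de^{-d\ell},
\]
so $Q_\ell\to P^\square$ as $\ell\to\infty$.

Let $\sigma$ be the shift on the i.i.d.\ sequence $\omega=(\eta_n,x_n)_{n\ge1}$. Then $(\mu_n,y_n)=(\mu_1,y_1)\circ\sigma^{n-1}$. Lemma \ref{lem:blocks}(1) gives $\E\la\mu_1\ra_{y_1,n\ell}=Q_\ell$ for all $n$, so $Q_\ell\in\FD^\square$ by Proposition \ref{prop:converse}. The same lemma shows that $(\omega,s)\mapsto(\mu_1)_{y_1,s}$, $0\le s<\ell$, is a factor map from the suspension of $\sigma$ with height $\ell$ onto $(Q_\ell,(S_t^\square)_{t\ge0})$. The shift $\sigma$ is ergodic, and suspensions and factors preserve ergodicity. Hence $Q_\ell$ is ergodic. It is therefore extremal among all $S^\square$-invariant distributions, and in particular in $\FD^\square$.
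\end{proof}

\section{Tangent distributions of generic measures}\label{sec:baire}

Hochman \cite[Theorem 1.7]{Hochman} proved, working with the maximum norm, that every $\mu\in\MM$ satisfies $\TD(\mu,x)\subset\FD^\square$ at $\mu$ almost every $x$. Theorem \ref{thm:baire}, which as in \cite{KSS} we state for that norm, therefore follows from the opposite inclusion. We prove this inclusion for any norm. The scheme, in which small copies of a generating measure give a dense set, is that of \cite[Section 6]{KSS}.

\begin{theorem}
There is a dense $G_\delta$ set of measures $\mu\in\MM$ for which $\TD(\mu,x)\supset\FD^\square$ at $\mu$ almost every $x$.
\end{theorem}

\begin{proof}
Extend the definition of the scenery by setting $\mu_{x,t}=\delta_0$ if $\mu(B(x,e^{-t}))=0$. Fix $Q\in\FD^\square$ and $a\in\N$, and let
\[
\Phi_T(\mu)=\int\max\{a-\|x\|,0\}\,\rho(\la\mu\ra_{x,T},Q)\dd\mu(x).
\]
Suppose that $\mu_n\to\mu$ and $x_n\to x\in\spt\mu$. Then $(\mu_n)_{x_n,t}\to\mu_{x,t}$ for all but countably many $t$, so $\la\mu_n\ra_{x_n,T}\to\la\mu\ra_{x,T}$. By (W), $\Phi_T$ is continuous on $\MM$. Thus
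\[
\mathcal G_{Q,a}=\bigcap_{k\in\N}\bigcup_{T\ge k}\{\mu:\Phi_T(\mu)<1/k\}
\]
is a $G_\delta$ set. By dominated convergence, it contains every measure that generates $Q$.

Such measures are dense. Indeed, finitely supported measures are dense in $\MM$. Replace each atom of one by a small homothetic copy, of the same mass, of the measure that Theorem \ref{thm:main2} provides for $Q$. Once the copies have disjoint compact supports, their sum generates $Q$, since a homothety only shifts time in the scenery.

If $\mu\in\mathcal G_{Q,a}$, then $\Phi_{T_k}(\mu)\to0$ along some sequence $T_k\to\infty$. By Fatou's lemma, $Q\in\TD(\mu,x)$ for $\mu$ almost every $x$ with $\|x\|<a$. Intersect the sets $\mathcal G_{Q,a}$ over all $a\in\N$ and all $Q$ in a countable dense subset of $\FD^\square$. The result is a dense $G_\delta$ set by Baire's theorem, and it has the required property because $\TD(\mu,x)$ is closed.
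\end{proof}

\end{document}
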